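# A short proof of Z.-H. Sun's congruences involving $\binom{2k}k^2\binom{3k}km^{-k}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $p>3$ is a prime and $m$ is an integer prime to $p$. We show that $\sum_{k=0}^{p-1}\binom{2k}k^2\binom{3k}km^{-k}$ is congruent modulo $p^2$ to a weighted mean of the squares of two Legendre polynomials. This gives a short elementary proof of Zhi-Hong Sun's theorem connecting the sum with $P_{[p/3]}$ and with the character sum of a cubic.

## 1. Introduction

Throughout, $[a]$ is the integer part of $a$, $\left(\frac ap\right)$ is the Legendre symbol, and $\mathbb Z_p$ is the ring of rational numbers with denominator prime to $p$. Congruences between polynomials are meant coefficientwise. For a prime $p>3$ and a unit $m$ of $\mathbb Z_p$ put
$$S_p(m)=\sum_{k=0}^{p-1}\frac{\binom{2k}k^2\binom{3k}k}{m^k}.$$
A number of conjectures of Zhi-Wei Sun [Su] express $S_p(m)$ modulo $p^2$ through binary quadratic forms.

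The Legendre polynomial $P_n(t)$ has the standard properties
$$\big((t^2-1)P_n'(t)\big)'=n(n+1)P_n(t),\qquad P_n(1)=1,\qquad P_n(-t)=(-1)^nP_n(t).\tag{1.1}$$
Set
$$f_t(x)=x^3+3(4t-5)x+2(2t^2-14t+11).$$
In 2011, Zhi-Hong Sun [S2, Theorem 4.1] proved that for $t=\sqrt{1-108/m}$,
$$S_p(m)\equiv P_{[p/3]}(t)^2\equiv\Big(\sum_{x=0}^{p-1}f_t(x)^{\frac{p-1}2}\Big)^2\pmod p,\tag{1.2}$$
and that
$$P_{[p/3]}(t)\equiv0\pmod p\quad\Longrightarrow\quad S_p(m)\equiv0\pmod{p^2}.\tag{1.3}$$
This is the main theorem of [S2], and all the results there on special values of $S_p(m)$ are deduced from it.

The proof in [S2] has two parts. The first is a truncated Clausen formula modulo $p^2$. It comes from a convolution identity, certified by the WZ method, and a case analysis of the terms lost in truncating a product. The second identifies $P_{[p/3]}(t)$ with the character sum. It uses theorems of Brillhart and Morton [BM] and Morton [Mor], and treats each class of $p$ modulo $12$ separately.

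The closest later work is Sun's note [S4]. There the congruence modulo $p$ is obtained, for a general parameter, from the classical formula for $P_n(t)^2$, and the two degrees $n$ and $p-1-n$ both appear. To reach the modulus $p^2$, however, [S4] returns to a convolution identity and the truncated Clausen formula. That formula is also treated in [CD] and [MP]. Beukers [B] uses modular forms to get congruences modulo $p^3$ at points of complex multiplication, for split primes.

In this paper we observe that the formula for $P_n(t)^2$ already suffices modulo $p^2$, if the two degrees are used together:
$$S_p(m)\equiv\frac{2P_{[p/3]}(t)^2+P_{[2p/3]}(t)^2}3\pmod{p^2},\qquad P_{[2p/3]}(t)\equiv P_{[p/3]}(t)\pmod p.\tag{1.4}$$
Both (1.3) and the first half of (1.2) can be read off from (1.4). No convolution identity is needed, and no product is truncated. The second half of (1.2) follows from one binomial expansion, because
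$$f_t(x+3)=x^3+(3x+2+2t)^2.\tag{1.5}$$

The whole proof consists of Lemma 2.1 and Theorems 2.1, 3.1 and 4.1. It assumes only (1.1) and elementary congruences. Corollary 2.1 and Theorem 4.2 are not part of it. They recover the truncated Clausen formula and the special values of $S_p(m)$ found in [S2].

Several ingredients are known. The identities in Lemma 2.1 are Murphy's formula and a terminating case of Clausen's formula, and proving them from the differential equation is classical. Moving a parameter by a multiple of $p$ to make a series terminate is an established technique; see [Lo], [MP] and [PTW]. Section 3 is the Hasse–Deuring coefficient computation, which Monks [Mk] also applied to curves with a point of order $3$. We claim no novelty for that section, and the journal version [S3] of [S2], which we have not been able to consult, may contain a similar computation. Our contribution is the first congruence in (1.4), which we have not seen elsewhere, and the shortcut it provides.

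## 2. A mean of two squares modulo $p^2$

For $k\ge0$ define the polynomial
$$c_k(z)=\binom zk\binom{z+k}k=\frac1{k!^2}\prod_{j=0}^{k-1}\big(z(z+1)-j(j+1)\big).$$
Then $c_k(-1-z)=c_k(z)$, and $c_k(n)=0$ for integers $0\le n<k$.

**Lemma 2.1.** *For every integer $n\ge0$,*
$$P_n(t)=\sum_{k=0}^nc_k(n)\Big(\frac{t-1}2\Big)^k,\qquad P_n(t)^2=\sum_{k=0}^n\binom{2k}kc_k(n)\Big(\frac{t^2-1}4\Big)^k.$$

*Proof.* Put $x=\frac{t-1}2$, $w=x(1+x)=\frac{t^2-1}4$, $y=P_n(t)$ and $\lambda=n(n+1)$. Let primes now denote $d/dx$, and write $Lg=(wg')'$. Then $Ly=\lambda y$ by (1.1). Using $(w')^2=1+4w$ we find
$$Lx^k=k^2x^{k-1}+k(k+1)x^k,\qquad Lw^k=k^2w^{k-1}+2k(2k+1)w^k.\tag{2.1}$$
If $y=\sum a_kx^k$, then $a_0=1$ and $(k+1)^2a_{k+1}=(\lambda-k(k+1))a_k$. Hence $a_k=c_k(n)$.

Since $y^2$ is even in $t$, we may write $y^2=\sum b_kw^k$, with $b_0=1$. Integrating $((wy')^2)'=\lambda w(y^2)'$ from $x=0$ gives $(wy')^2=\lambda\sum\frac k{k+1}b_kw^{k+1}$. Therefore
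$$L(y^2)=2\lambda y^2+2w(y')^2=2\lambda\sum_k\frac{2k+1}{k+1}b_kw^k.$$
Comparing coefficients by means of (2.1), we get
$$(k+1)^2b_{k+1}=\frac{2(2k+1)}{k+1}\big(\lambda-k(k+1)\big)b_k.$$
This is the recurrence for $a_k$ with the extra factor $\binom{2k+2}{k+1}/\binom{2k}k$. So $b_k=\binom{2k}ka_k$. $\square$

**Theorem 2.1.** *Let $p>3$ be a prime, $n=[p/3]$ and $N=p-1-n=[2p/3]$. As polynomials in $t$,*
$$P_N(t)\equiv P_n(t)\equiv\sum_{k=0}^n\binom{2k}k\binom{3k}k\Big(\frac{1-t}{54}\Big)^k\pmod p\tag{2.2}$$
*and*
$$\sum_{k=0}^{p-1}\binom{2k}k^2\binom{3k}k\Big(\frac{1-t^2}{108}\Big)^k\equiv\frac{2P_n(t)^2+P_N(t)^2}3\pmod{p^2}.\tag{2.3}$$

*Proof.* The number $z=n-\frac p3$ is $-\frac13$ or $-\frac23$. In either case $z(z+1)-j(j+1)=-\frac19(3j+1)(3j+2)$, so
$$c_k(z)=\binom{2k}k\binom{3k}k(-27)^{-k}.$$
For $k<p$ the polynomial $c_k$ has coefficients in $\mathbb Z_p$. Since $n=z+\frac p3$ and $-1-N=z-\frac{2p}3$, expansion at $z$ gives
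$$c_k(n)\equiv c_k(z)+\frac p3c_k'(z),\qquad c_k(N)=c_k(-1-N)\equiv c_k(z)-\frac{2p}3c_k'(z)\pmod{p^2}.$$
Thus
$$c_k(n)\equiv c_k(N)\equiv c_k(z)\pmod p,\qquad\frac{2c_k(n)+c_k(N)}3\equiv c_k(z)\pmod{p^2}.\tag{2.4}$$
As $n,N<p$, the sums in Lemma 2.1 for these two degrees may be extended to $0\le k\le p-1$. Inserting (2.4) in them gives (2.2) and (2.3). $\square$

The second congruence in (2.2) is due to Sun [S1].

**Corollary 2.1** ([S2, Theorem 2.1]). *For every odd prime $p$, as polynomials in $x$,*
$$\sum_{k=0}^{p-1}\binom{2k}k^2\binom{3k}k(x(1-27x))^k\equiv\Big(\sum_{k=0}^{p-1}\binom{2k}k\binom{3k}kx^k\Big)^2\pmod{p^2}.$$

*Proof.* For $p=3$ both sides are $1+3x$ modulo $9$. For $p>3$ put $A=P_n(1-54x)$ and $B=P_N(1-54x)$. By (2.4) and Lemma 2.1, the sum in parentheses is $\frac13(2A+B)$ modulo $p^2$. By (2.3), the difference of the two sides is congruent to
$$\frac{2A^2+B^2}3-\Big(\frac{2A+B}3\Big)^2=\frac29(A-B)^2,$$
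which is divisible by $p^2$ by (2.2). $\square$

## 3. A character sum for $P_{[p/3]}(t)$ modulo $p$

**Theorem 3.1** ([S2, Theorem 3.1 and Corollary 3.1]). *Let $p>3$ be a prime. As polynomials in $t$,*
$$P_{[p/3]}(t)\equiv-\Big(\frac p3\Big)\sum_{x=0}^{p-1}f_t(x)^{\frac{p-1}2}\pmod p.$$
*For $t\in\mathbb Z_p$, the summand may be replaced by $\big(\frac{f_t(x)}p\big)$.*

*Proof.* Put $n=[p/3]$, $h=\frac{p-1}2$ and $g_t(x)=x^3+(3x+2-2t)^2$. The coefficient of $x^{p-1}$ in
$$g_t(x)^h=\sum_{k=0}^h\binom hkx^{3k}(3x+2-2t)^{p-1-2k}$$
is
$$H(t)=\sum_{k=0}^n\binom hk\binom{p-1-2k}k3^{p-1-3k}(2-2t)^k.$$
Modulo $p$ we have
$$3^{p-1}\equiv1,\qquad\binom hk\equiv\binom{-1/2}k=\frac{\binom{2k}k}{(-4)^k},\qquad\binom{p-1-2k}k\equiv\binom{-1-2k}k=(-1)^k\binom{3k}k.$$
So $H(t)\equiv P_n(t)$ by (2.2).

For $0\le i<2(p-1)$, the power sum $\sum_{x=0}^{p-1}x^i$ is $-1$ modulo $p$ if $i=p-1$, and $0$ otherwise. Since $g_t(x)^h$ has degree $3h<2(p-1)$ in $x$, we obtain
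$$-\sum_{x=0}^{p-1}g_t(x)^h\equiv H(t)\equiv P_n(t)\pmod p.\tag{3.1}$$
Now replace $t$ by $-t$. We have $g_{-t}(x)=f_t(x+3)$ by (1.5), and $P_n(-t)=(-1)^nP_n(t)=\left(\frac p3\right)P_n(t)$. This proves the congruence. The last assertion is Euler's criterion. $\square$

## 4. Congruences for $S_p(m)$

When $t=\sqrt{1-108/m}$, congruences may be read in any integral domain $R$ that contains $\mathbb Z_p$ and $t$ and in which $p$ is not a unit, for example $\mathbb Z_p[t]$. Since $p^iR\cap\mathbb Z_p=p^i\mathbb Z_p$, congruences between elements of $\mathbb Z_p$ keep their usual meaning.

**Theorem 4.1** ([S2, Theorem 4.1]). *Suppose that $p>3$ is a prime, $m$ is a unit of $\mathbb Z_p$, and $t^2=1-108/m$. Then*
$$S_p(m)\equiv P_{[p/3]}(t)^2\equiv\Big(\sum_{x=0}^{p-1}f_t(x)^{\frac{p-1}2}\Big)^2\pmod p.$$
*If $p$ divides either $P_{[p/3]}(t)$ or $\sum_{x=0}^{p-1}f_t(x)^{(p-1)/2}$, then $S_p(m)\equiv0\pmod{p^2}$.*

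*Proof.* As $\frac{1-t^2}{108}=\frac1m$, Theorem 2.1 gives (1.4). Hence $S_p(m)\equiv P_{[p/3]}(t)^2\pmod p$. If $p$ divides $P_{[p/3]}(t)$, it also divides $P_{[2p/3]}(t)$, so $p^2$ divides both squares in (1.4). By Theorem 3.1, the sum over $x$ is congruent to $\pm P_{[p/3]}(t)$ modulo $p$, which gives the remaining assertions. $\square$

**Remark 4.1.** If $m\equiv108\pmod p$, it matters that $t$ is an exact square root and not just a square root modulo $p$. For $p=5$ and $m=3$ we have $P_1(t)^2=t^2=-35\equiv0\pmod5$, but $S_5(3)\equiv15\pmod{25}$. Formula (1.4) covers this case too.

We now turn to the nine values of $m$ studied in [S2]. This application needs complex multiplication, as it does there. We quote three standard facts.

**(A)** ([Si, Theorem V.4.1]) An elliptic curve $y^2=g(x)$, with $g$ a cubic over a finite field of odd characteristic $p$, is supersingular exactly when the coefficient of $x^{p-1}$ in $g(x)^{(p-1)/2}$ is zero.

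**(B)** (Deuring; see [La, Chapter 13, §4, Theorem 12]) Let an elliptic curve over a number field have complex multiplication by the order $\mathcal O$ of discriminant $-d$, and good reduction at a prime above $p$, where $p\nmid2d$. If $\left(\frac{-d}p\right)=-1$, the reduction is supersingular. If $\left(\frac{-d}p\right)=1$, its endomorphism ring is $\mathcal O$.

**(C)** An elliptic curve over a number field has complex multiplication by the order of discriminant $-d$ exactly when its $j$-invariant is a root of the class polynomial $\mathcal H_{-d}$ ([C, §13]). The last column below lists the known class polynomials that we need. In [S2] the corresponding information for class number two is taken from Ishii [I].

| $m$ | $t$ | $d$ | $\mathcal H_{-d}(X)$ |
|---|---|---|---|
| $-192$ | $5/4$ | $27$ | $X+12288000$ |
| $8$ | $5/\sqrt{-2}$ | $8$ | $X-8000$ |
| $64$ | $\sqrt{-11}/4$ | $11$ | $X+32768$ |
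| $-27$ | $\sqrt5$ | $15$ | $X^2+191025X-121287375$ |
| $216$ | $\sqrt2/2$ | $24$ | $X^2-4834944X+14670139392$ |
| $-12^3$ | $\sqrt{17}/4$ | $51$ | $X^2+5541101568X+6262062317568$ |
| $-8640$ | $9\sqrt5/20$ | $75$ | $X^2+654403829760X+5209253090426880$ |
| $-48^3$ | $5\sqrt{41}/32$ | $123$ | $X^2+1354146840576000X+148809594175488000000$ |
| $-300^3$ | $53\sqrt{89}/500$ | $267$ | $X^2+19683091854079488000000X+531429662672621376897024000000$ |

**Theorem 4.2.** *Take $m,t,d$ from a row of the table, and let $p>3$ be a prime with $p\nmid md$. Congruences are read in the integral closure of $\mathbb Z_p$ in $\mathbb Q(t)$.*

(i) *If $\left(\frac{-d}p\right)=-1$, then $P_{[p/3]}(t)\equiv0\pmod p$ and $S_p(m)\equiv0\pmod{p^2}$.*

(ii) *If $4p=u^2+dv^2$ with $u,v\in\mathbb Z$, then $S_p(m)\equiv u^2\pmod p$. If in addition $3\mid d$, then $P_{[p/3]}(t)\equiv-\left(\frac u3\right)u\pmod p$.*

*Proof.* The curve $E:y^2=g_t(x)=x^3+(3x+2-2t)^2$ has discriminant $2^83^3(1+t)(1-t)^3$ and invariant
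$$j(t)=\frac{432(5+4t)^3}{(1+t)(1-t)^3}.$$
Substituting $1-t^2=108/m$ gives
$$(X-j(t))(X-j(-t))=X^2-m(m^2-126m+2944)X+m(m+192)^3.$$
This polynomial is $\mathcal H_{-d}$ in the last six rows and $\mathcal H_{-d}^2$ for $m=8,64$. In the first row, $j(5/4)=-12288000$. By (C), $E$ has complex multiplication by the order $\mathcal O$ of discriminant $-d$.

Let $\mathfrak p$ be any prime of $\mathbb Q(t)$ above $p$. Then $E$ has good reduction at $\mathfrak p$, since $1-t^2$ is a unit of $\mathbb Z_p$. Also $p$ is unramified in $\mathbb Q(t)$, since $p\nmid2d$. So a congruence modulo every such $\mathfrak p$ holds modulo $p$.

In case (i), facts (A) and (B) together with (3.1) give $P_{[p/3]}(t)\equiv H(t)\equiv0\pmod{\mathfrak p}$. Theorem 4.1 then gives $S_p(m)\equiv0\pmod{p^2}$.

In case (ii), the relation $4p=u^2+dv^2$ and quadratic reciprocity show that $\mathfrak p$ has residue field $\mathbb F_p$. By (B), the Frobenius endomorphism of the reduced curve is an element of $\mathcal O$ of norm $p$. The order $\mathcal O$ has exactly two ideals of index $p$, and its units are $\pm1$. Its elements of norm $p$ are therefore $\frac12(\pm u\pm v\sqrt{-d})$. Hence the trace of Frobenius,
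$$a=p+1-\#E(\mathbb F_p)=-\sum_{x\in\mathbb F_p}\Big(\frac{g_t(x)}p\Big),$$
equals $\pm u$. By (3.1) we have $a\equiv P_{[p/3]}(t)\pmod{\mathfrak p}$, so Theorem 4.1 gives $S_p(m)\equiv u^2\pmod p$.

Finally, suppose that $3\mid d$, so that $p\equiv1\pmod3$. The line $y=3x+2-2t$ meets $E$ three times at $(0,2-2t)$, so this point has order $3$. Thus $3\mid\#E(\mathbb F_p)$ and $a\equiv2\pmod3$. This forces $a=-\left(\frac u3\right)u$ for every $\mathfrak p$. $\square$

**Remark 4.2.** For $p>3$, Theorem 4.2 contains all the congruences for $S_p(m)$ in [S2, Theorems 4.2–4.10]. The point of order $3$ takes the place of Ishii's sign formulas and the twists used there. For $m=8,64$, [S2] also determines the sign of $P_{[p/3]}(t)$. That sign does not affect $S_p(m)$, and we have not rederived it. For $t=\sqrt2/2$, the argument for the vanishing of $P_{[p/3]}(t)$ in (i) appears in Li and Yan [LY].
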